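\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Pp{\mathcal{P}_\pi}
\def\I{\mathbb{I}}
\def\pn{\boldsymbol{\pi}^n}
\def\ps{\boldsymbol{\pi}_\sigma}
\def\vn{\boldsymbol{\varphi}^n}
\def\vs{\boldsymbol{\varphi}_\sigma}
\def\sn{\boldsymbol{\psi}^n}
\def\ssig{\boldsymbol{\psi}_\sigma}
\def\en{\epsilon_n}

\begin{document}

\title[Posterior Processes with Brownian Noise]{Bayesian Posterior Processes with Brownian Noise: A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bayesian learning from a renewal process whose rate is a small unknown perturbation of a known constant. For smooth interarrival densities and bounded constant perturbations of order $n^{-1/2}$, Cohen (2015) showed that the posterior processes converge to the posterior process of a Brownian motion with an unknown drift. We determine exactly when such a limit exists. For an arbitrary interarrival distribution with finite mean, some scaling yields a Brownian limit if and only if the squared Hellinger distance between the distribution and its dilations is regularly varying with index two. In that case the convergence holds for every prior, in total variation, and the perturbation may be any locally square integrable random function of time. At the scale $n^{-1/2}$ the limit is Brownian if the Fisher information is finite, and otherwise the perturbation is revealed immediately. As applications we obtain the limits of nonlinear filters and of the values of discounted Bayesian stopping problems.
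\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Many problems of sequential decision making can be solved explicitly when the observed process is a Brownian motion with an unknown drift. Real observations often come as a stream of arrivals, and one would like to know when the Brownian solution may be used for them, and with which noise level.

Cohen (2015) \cite{Cohen} studied this question for a decision maker (DM) who observes a renewal process on a time scale $n$. The interarrival times are distributed as $v/\mu$, where $E[v]=1$, and the rate is $\mu\approx\alpha+\theta/\sqrt n$ for an unobserved random variable $\theta$. His main theorem\footnote{Theorem 5.4 of \cite{Cohen}. Our references to that paper follow the numbering of its extended version, arXiv:1310.6713.} states that the posterior processes converge to the posterior process associated with $\theta t+\sigma W(t)$. The coefficient $\sigma$ is determined by the density $f$ of $v$, and it is usually smaller than the coefficient in the Brownian limit of the counting processes. The theorem assumes that $\theta$ is bounded, that $v$ has a finite variance, that $f$ is of class $\mathcal C^3$ with support $(0,\infty)$, that $vf'(v)/f(v)$ is square integrable, and that $(f'/f)''$ and the hazard rate satisfy two domination conditions.

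In this paper we replace these hypotheses by one condition that is necessary and sufficient. We also allow any order of magnitude for the perturbation, and we let it vary in time.

\subsection{Main Results}
Let $v$ be any positive random variable with expectation $1$, and let $H(z)$ be the squared Hellinger distance between the laws of $v$ and $e^zv$. Suppose that the rate at time $nt$ is approximately $\alpha+\delta_nh_\theta(t)$, where $\delta_n\to0$ and the \emph{signal} $h_\theta$ is unobserved. The candidate for the limit is the posterior process associated with
\begin{equation}\label{eq:Y}
Y(t)=\int_0^th_\theta(s)\,ds+\sigma W(t).
\end{equation}
Theorem \ref{thm:main} states that the posterior processes converge to this limit for all priors if and only if
\begin{equation}\label{eq:cond}
\lim_{z\downarrow0}\frac{H(\lambda z)}{H(z)}=\lambda^2\ \text{ for all }\lambda>0,
\qquad\text{and}\qquad
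\lim_{n\to\infty}\alpha nH\Big(\frac{\delta_n}{\alpha}\Big)=\frac1{4\sigma^2}.
\end{equation}
The necessity of (\ref{eq:cond}) already follows from priors on two constant signals. Its sufficiency holds for every prior on locally square integrable signals, which is the whole class for which the model (\ref{eq:Y}) has likelihood ratios with respect to pure noise. The convergence is in total variation, uniformly over compact time intervals. No variance, smoothness, support, or Lindeberg condition is added to (\ref{eq:cond}).

For $\delta_n=n^{-1/2}$ we find the limit for every interarrival distribution (Theorem \ref{thm:root}). Let $I\in(0,\infty]$ be its Fisher information for scale. If $I<\infty$, then $\sigma^2=\alpha/I$. If $I=\infty$, then the DM learns the signal without delay. Some distributions with $I=\infty$ still have a Brownian limit at a finer scale, and others have none at any scale.

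Section 7.2 of \cite{Cohen} announces an analogous result for the disorder problem, and asks about the limit of the posterior when the hidden state is approximately a diffusion. Theorem \ref{thm:main} covers the first model and answers the second question for renewal observations (Corollary \ref{cor:filter}). Finally, we prove that the values of discounted stopping problems converge (Theorem \ref{thm:stop}).

The introduction ends with a review of related work. Section \ref{sec:prelim} fixes notation, and Sections \ref{sec:aux} and \ref{sec:systems} describe the Brownian model and the renewal systems. Section \ref{sec:limit} contains the main theorems, Section \ref{sec:stop} treats optimal stopping, and Section \ref{sec:concl} concludes. The longer proofs are in the Appendix.

\subsection{Literature Review}
The closest work is \cite{Cohen}. Several of our ingredients are classical for independent observations. H\'ajek (1972) \cite{Hajek} showed that finite Fisher information gives local asymptotic normality of a location family. Ruckdeschel and Rieder (2010) \cite{RR} proved that the two properties are equivalent for scale families at the rate $n^{-1/2}$. Shepp (1965) \cite{Shepp} related infinite information to the perfect detection of small shifts. Gaussian limits at other rates appear in Ibragimov and Has'minskii (1981) \cite{IH}. The link between scale invariant limit experiments and power laws for Hellinger distances is studied by Strasser (1985) \cite{Strasser} and by Janssen, Milbrodt, and Strasser (1985) \cite{JMS}. Condition (\ref{eq:cond}) belongs to this circle of ideas, and we do not claim novelty for its role in i.i.d.\ sampling.

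Dzhaparidze (1986) \cite{Dzh} obtained local asymptotic normality for counting processes from the convergence of Hellinger processes and a Lindeberg condition. Adusumilli (2023) \cite{Adu} treats sequential experiments with i.i.d.\ data under differentiability in quadratic mean. In view of these works, one expects finite information to suffice for a constant signal at the scale $n^{-1/2}$. The main difficulty in our theorem lies elsewhere: a rough signal changes the law of an interarrival time by more than a dilation, and under (\ref{eq:cond}) there may be no score function with which to expand this change.

In filtering theory, Goggin (1992) \cite{Goggin} and Liptser and Zeitouni (1998) \cite{LZ} showed that Fisher information determines the limiting filter for regularly sampled observations with smooth additive noise; see also Banerjee and Gurvich (2025) \cite{BG}. For renewal processes with a small and slow rate modulation, Koyama and Kostal (2014) \cite{KK} expressed the Kullback--Leibler information gain through the Fisher information. Our passage from likelihood ratios to posterior processes and stopping values uses the idea of convergence of filtrations; see Coquet, M\'emin, and S{\l}omi\'nski (2001) \cite{CMS} and Coquet and Toldo (2007) \cite{CT}.

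\section{Technical Preliminaries}\label{sec:prelim}
For probability measures $P,P'$ put
\[
\|P-P'\|:=\int|dP-dP'|,\qquad d^2(P,P'):=\int\big(\sqrt{dP}-\sqrt{dP'}\big)^2 .
\]
Then $d^2\le\|P-P'\|\le2d$. The Hellinger distance $d$ does not increase under restriction to a sub-sigma-algebra, and the \emph{affinity} $1-d^2/2$ is multiplicative over products.

Let $\pi$ be a probability measure on a Polish space $S$. We write $\Pp$ for the probability measures that are absolutely continuous with respect to $\pi$, with the norm $\|\cdot\|$. This is a closed subset of the separable space $L^1(\pi)$.

\subsection{Types of Convergence}
For processes with right-continuous paths with left limits (RCLL) in a Polish space, $\Rightarrow$ denotes convergence in distribution in the Skorokhod space. All our limits have continuous paths, so the relevant mode of convergence of paths is uniform convergence over compact time intervals (u.o.c.).

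\subsection{Regular Variation}
A positive Borel function $H$ is \emph{regularly varying with index $2$} at zero if the first limit in (\ref{eq:cond}) holds. That limit is then locally uniform in $\lambda>0$, and for all small $z>0$ one has Potter's bound
\begin{equation}\label{eq:potter}
H(\lambda z)\le2\lambda^{3/2}H(z),\qquad0<\lambda\le1;
\end{equation}
see Bingham, Goldie, and Teugels (1987, Theorems 1.5.2 and 1.5.6) \cite{BGT}.

\section{An Auxiliary Model: An Unknown Signal in Brownian Noise}\label{sec:aux}
Let $\theta$ take values in $S$ with prior distribution $\pi$. Let $(l,t)\mapsto h_l(t)$ be a real measurable function such that $h_l\in L^2[0,T]$ for all $l\in S$ and $T>0$. The DM observes the process (\ref{eq:Y}), where $\sigma>0$ and $W$ is a standard Brownian motion independent of $\theta$. Denote its filtration by $(\F^Y_t)$. By the Cameron--Martin formula, the likelihood ratio of $l$ against the zero signal is
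\[
\vs(l,t)=\exp\Big\{\frac1{\sigma^2}\int_0^th_l\,dY-\frac1{2\sigma^2}\int_0^th_l^2\,ds\Big\},
\]
of which we take a jointly measurable version. The posterior process is
\begin{equation}\label{eq:bayes}
\ps(t)(dl)=\frac{\vs(l,t)\,\pi(dl)}{\int_S\vs(k,t)\,\pi(dk)}.
\end{equation}
Under the zero signal, $\vs(\cdot,t)$ is an $L^1(\pi)$-valued martingale in a Brownian filtration. Approximating $\vs(\cdot,T)$ by simple random variables and using Doob's inequality shows that it has continuous paths. The denominator in (\ref{eq:bayes}) is a strictly positive continuous martingale, so $\ps$ has continuous paths in $\Pp$.

For a constant signal $c\in\R$ we write the likelihood ratio as
\[
\ssig(c,t):=\exp\{cY(t)/\sigma^2-c^2t/(2\sigma^2)\}.
\]

\section{Random Parameter Systems}\label{sec:systems}
\subsection{The $n$-th System}
Throughout, $v$ is a positive random variable with $E[v]=1$ and distribution function $F=1-\bar F$. Let $u_1,u_2,\dots$ be independent copies of $v$, independent of $\theta$, and let $N(s):=\max\{j\ge0:u_1+\dots+u_j\le s\}$. Fix positive numbers
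\[
\alpha_n\to\alpha\in(0,\infty),\qquad\delta_n\to0 .
\]
Under $\theta=l$ the $n$-th system works at the rate $\mu^n_l$ given by
\[
\mu^n_l(nt)=\alpha_n+\delta_nh^n_l(t).
\]
\begin{assumption}\label{asu:rates}
The functions $(l,t)\mapsto h^n_l(t)$ are measurable and locally square integrable in $t$, and $\mu^n_l\ge0$. For $\pi$-almost every $l$ and every $T>0$, $h^n_l\to h_l$ in $L^2[0,T]$.
\end{assumption}
For any signal one may take $\mu^n_l(nt)=(\alpha_n+\delta_nh_l(t))^+$. The DM observes the counting process
\[
L^n(s):=N(\Lambda^n_\theta(s)),\qquad\text{where }\Lambda^n_l(s):=\int_0^s\mu^n_l(x)\,dx .
\]
Systems that were activated before time $0$ are treated in Section \ref{sec:general}.

\subsection{The Posterior Distribution Processes}
Let $\F^n_t$ be generated by $(L^n(s))_{s\le nt}$, and let $\pn(t):=P(\theta\in\cdot\mid\F^n_t)$. Suppose that $v$ has a density $f$. Put $s_0=0$, and let $s_1<\dots<s_j$ be the arrival times up to $nt$. The likelihood of $l$ is
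\begin{equation}\label{eq:lik}
\bar F\big(\Lambda^n_l(nt)-\Lambda^n_l(s_j)\big)\prod_{i=1}^j\mu^n_l(s_i)f\big(\Lambda^n_l(s_i)-\Lambda^n_l(s_{i-1})\big).
\end{equation}
The $\pi$-density of $\pn(t)$ is proportional to (\ref{eq:lik}), and $\pn$ is RCLL in $\Pp$.

Let $\vn(l,t)$ be the ratio of (\ref{eq:lik}) to the same expression for the constant rate $\alpha_n$. Let $\sn(c,t)$ be the corresponding ratio for the constant rate $\alpha_n+\delta_nc$ against $\alpha_n$.\footnote{These ratios are defined as long as the denominator is positive. Under the conditions of Theorem \ref{thm:main}, this holds on $[0,T]$ with probability tending to one; see Eq.~(\ref{eq:transfer}).}

\section{The Limit of the Posterior Distribution Processes}\label{sec:limit}
\subsection{The Condition on the Interarrival Distribution}
Recall that $H(z)$ is the value of $d^2$ for the laws of $v$ and $e^zv$. It is defined for every $F$. It is even, lower semicontinuous, and positive for $z\ne0$, and $\sqrt H$ is subadditive by the triangle inequality.

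\begin{assumption}\label{asu:H}
The function $H$ is regularly varying with index $2$ at zero, and $\alpha nH(\delta_n/\alpha)\to1/(4\sigma^2)$.
\end{assumption}

The first part implies that $H$ is continuous (Lemma \ref{lem:reg}), and the second part can then always be met by a choice of $\delta_n$.

The \emph{Fisher information for scale} is
\begin{equation}\label{eq:I}
I:=\sup_\phi\frac{(E[\phi'(\log v)])^2}{E[\phi(\log v)^2]}\in(0,\infty],
\end{equation}
where $\phi$ ranges over compactly supported $\mathcal C^1$ functions for which the denominator is positive. By Huber (1981, Theorem 4.2) \cite{Huber}, $I<\infty$ if and only if $v$ has a locally absolutely continuous density $f$ on $(0,\infty)$ with $E[(1+vf'(v)/f(v))^2]<\infty$, and this expectation then equals $I$. In that case the scale family is differentiable in quadratic mean \cite{Hajek,RR}, so that
\begin{equation}\label{eq:HI}
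H(z)\sim Iz^2/4,\qquad z\to0 .
\end{equation}

\subsection{Examples}
\subsubsection{Infinite variance}
Let $f(x)=\beta(\beta-1)^\beta(\beta-1+x)^{-\beta-1}$ with $1<\beta\le2$. Then $I=\beta/(\beta+2)$, and Assumption \ref{asu:H} holds with $\delta_n=n^{-1/2}$ and $\sigma^2=\alpha(\beta+2)/\beta$. Here $v$ has infinite variance, so the counting processes themselves have no Brownian limit at this scale.

\subsubsection{Infinite information with a Brownian limit}
Let $f(x)=(1-|x-1|)^+$. The square root of the density of $\log v$ behaves like $2\sqrt{(\log2-y)^+}$ near $y=\log2$, and has a square integrable derivative away from that point. Hence $I=\infty$ and $H(z)\sim z^2\log(1/z)$ as $z\downarrow0$. Assumption \ref{asu:H} holds with $\delta_n=(n\log n)^{-1/2}$ and $\sigma^2=\alpha/2$.

\subsubsection{No Brownian limit}
If $v$ is uniform on $(0,2)$, then $H(z)=2(1-e^{-|z|/2})$. Assumption \ref{asu:H} fails for every $\delta_n$ and $\sigma$.

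\subsection{The Main Theorems}
\begin{thm}[Main Theorem]\label{thm:main}
Let $v$ be any positive random variable with $E[v]=1$, and let $\sigma\in(0,\infty)$. The following statements are equivalent.
\begin{itemize}
\item[(i)] Assumption \ref{asu:H} holds.
\item[(ii)] For every Polish space $S$, every prior $\pi$, and all signals that satisfy Assumption \ref{asu:rates},
\[
(\theta,\pn)\Rightarrow(\theta,\ps),
\]
where the posteriors are viewed as processes in $(\Pp,\|\cdot\|)$.
\item[(iii)] For every $l>0$, if the prior is uniform on $\{0,l\}$ and the rate is the constant $\alpha_n+\delta_n\theta$, then $\pn(1)$ converges in distribution to $\ps(1)$, where $h_\theta\equiv\theta$.
\end{itemize}
Moreover, if these statements hold, then for every $A>0$ the convergence in {\rm(ii)} holds jointly with $\sn\Rightarrow\ssig$, as processes with values in $\mathcal C[-A,A]$.
\end{thm}

We outline the proof, which is given in the Appendix. For necessity, the affinity of two hypotheses is an expectation of a bounded continuous function of the posterior. Statement (iii) therefore determines the behavior of $H$ along the sequence $\delta_n$, and subadditivity turns this into regular variation.

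For sufficiency, regular variation with index $2$ makes the square roots of the densities asymptotically linear in the parameter. They are nonnegative, and this forces the Lindeberg condition (Lemma \ref{lem:score}). This settles the case of step signals. To reach all square integrable signals, we bound the information in one interarrival time by the Hardy--Littlewood maximal function of the signal (Lemma \ref{lem:perturb}). The convergence at intermediate times, including the information in the absence of arrivals, then follows from a convergence property of the filtrations (Lemma \ref{lem:filtr}).

The next theorem covers all interarrival distributions at the usual scale.

\begin{thm}\label{thm:root}
Let $\delta_n=n^{-1/2}$, and let Assumption \ref{asu:rates} hold.
\begin{itemize}
\item[(a)] If $I<\infty$, then the conclusions of Theorem \ref{thm:main} hold with $\sigma^2=\alpha/I$.
\item[(b)] If $I=\infty$, then for all $t,\lambda>0$,
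\[
\pn(t)\Big\{l:\ \sup_{s\le t}\Big|\int_0^s(h_l-h_\theta)\,dx\Big|>\lambda\Big\}\to0\quad\text{in probability.}
\]
\end{itemize}
\end{thm}
Part (a) follows from Eq.~(\ref{eq:HI}) and Theorem \ref{thm:main}. Part (b), which corresponds to $\sigma=0$, is proved in the Appendix.

\begin{rem}
In \cite{Cohen} the set $S\subset\R$ is bounded, $h_l\equiv l$, and the $h^n_l$ are constants that converge to $l$ uniformly. The parameter $\sigma_f^2$ there equals $I$, and $\vn(l,t)=\sn(h^n_l,t)$. Thus Theorem \ref{thm:root}(a), together with Proposition \ref{prop:delay} below, contains both assertions of the main theorem of \cite{Cohen}.
\end{rem}

\subsection{Generalizations}\label{sec:general}
\subsubsection{A system activated before time zero}
Suppose that the last arrival before time $0$ occurred at a known time $-t^n_v$. Suppose also that under $\theta=l$ the rate on $[-t^n_v,0)$ was $\alpha_n+\delta_nb^n_l$, where the $b^n_l$ are measurable in $l$ and uniformly bounded. As in \cite{Cohen}, $\pi$ is the DM's belief at time $0$, and under each hypothesis the first arrival is conditioned to occur after time $0$. In the definition of $\sn$, the constant rates apply before time $0$ as well.

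\begin{prop}\label{prop:delay}
Let $t^*:=\limsup_nt^n_v$ be finite, with $\bar F(\alpha t^*)>0$. Under Assumption \ref{asu:H}, statement {\rm(ii)} and the last assertion of Theorem \ref{thm:main} hold for these systems.
\end{prop}

\subsubsection{Nonlinear filtering}
Let $X^n\Rightarrow X$ be RCLL processes in $\R^d$, independent of $N$ and $W$, where $X$ is continuous. Let $\gamma:\R^d\to\R$ be continuous. Suppose that the rate at time $nt$ is $(\alpha_n+\delta_n\gamma(X^n(t)))^+$, and let $Y(t)=\int_0^t\gamma(X(s))ds+\sigma W(t)$.

\begin{cor}\label{cor:filter}
Under Assumption \ref{asu:H}, for every bounded continuous function $\phi$,
\[
\big(E[\phi(X^n(t))\mid\F^n_t]\big)_{t\ge0}\Rightarrow\big(E[\phi(X(t))\mid\F^Y_t]\big)_{t\ge0}.
\]
\end{cor}
\begin{proof}
By Skorokhod's representation we may assume that $X^n\to X$ u.o.c.\ almost surely. Take $\theta=(X,X^1,X^2,\dots)$. Then Assumption \ref{asu:rates} holds. Writing $l=(x,x^1,\dots)$, the map $(t,p)\mapsto\int\phi(x(t))\,p(dl)$ is continuous on $[0,\infty)\times\Pp$. Theorem \ref{thm:main} therefore gives the claim with $X$ in place of $X^n$ on the left. For $t\le T$, this replacement changes the conditional expectation by at most $E[\sup_{s\le T}|\phi(X^n(s))-\phi(X(s))|\mid\F^n_t]$. By Doob's inequality this tends to zero in probability, uniformly in $t$.
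\end{proof}

\section{Optimal Stopping Problems}\label{sec:stop}
\subsection{The Cost Function}
Fix a discount rate $r>0$. Let $k^n$ and $K^n$ be measurable functions on $[0,\infty)\times\Pp$, representing the running cost and the terminal cost. The cost of stopping the $n$-th system at the scaled time $t$ is
\[
C^n(t):=\int_0^tre^{-rs}k^n(s,\pn(s))\,ds+e^{-rt}K^n(t,\pn(t)),
\]
with no terminal cost if $t=\infty$. Define $C(t)$ in the same way from functions $k,K$ and the process $\ps$. Let
\[
U^n:=\inf_\tau E[C^n(\tau)],\qquad U:=\inf_\tau E[C(\tau)],
\]
where the infima are over all stopping times of $(\F^n_t)$ and of $(\F^Y_t)$, respectively.

\begin{assumption}\label{asu:cost}
The functions $k$ and $K$ are bounded and continuous, and $k^n\to k$ and $K^n\to K$ uniformly.
\end{assumption}

\subsection{Asymptotic Optimality}
\begin{thm}\label{thm:stop}
Under Assumptions \ref{asu:rates}, \ref{asu:H}, and \ref{asu:cost}, $\lim_nU^n=U$.
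\end{thm}
For two constant hypotheses and smooth densities, this equality is stated in \cite[Corollary 6.5]{Cohen}, where it is derived from the costs of exit times from fixed regions. Our proof compares all stopping times directly.

\begin{rem}
Suppose that an optimal stopping time for the limit problem is a nonanticipating functional of the posterior path that is almost surely continuous at $\ps$. By Theorem \ref{thm:main}, applying the same functional to $\pn$ has an expected cost that tends to $U$. By Theorem \ref{thm:stop}, this rule is asymptotically optimal among all stopping times. Exit times from an interval in the bandit and sequential testing problems of \cite{Cohen} are of this kind, because the limiting log-odds process crosses a level as soon as it reaches it.

The theorem also covers a discounted version of the disorder problem of Shiryaev (1978) \cite{Shiryaev}. Take $S=[0,\infty)$, a prior without atoms in $(0,\infty)$, the signals $h_l(t)=\I_{\{t\ge l\}}$, and the costs $k(t,p)=c\,p([0,t])$ and $K(t,p)=p((t,\infty))$.
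\end{rem}

\section{Conclusion}\label{sec:concl}
\subsection{Summary}
Whether learning from a renewal process is asymptotically Brownian depends only on the behavior of $H$ at zero. Regular variation with index $2$ is necessary even for constant signals and two-point priors. It is sufficient for all priors on locally square integrable signals, and it implies convergence of filters and of stopping values.

\subsection{Future Directions}
We have not described the limits that arise when $H$ is regularly varying with an index smaller than $2$. The case $E[v]=\infty$, in which the number of observations may remain random in the limit, is also outside our model. It would be useful to treat rates that are controlled by the DM, and to find rates of convergence in Theorem \ref{thm:stop} under additional moment conditions.

\section{APPENDIX -- Proofs}\label{sec:proofs}
We measure time in units of $1/\alpha_n$, and put
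\[
m=m_n:=n\alpha_n,\qquad\en:=\delta_n/\alpha_n,\qquad z_n(c):=\log(1+\en c).
\]
The rate at time $s$ is now $1+\en h^n_l(s/m)$, and $\F^n_t$ is generated by the arrivals in $[0,mt]$. By the locally uniform convergence in the definition of regular variation, the second part of Assumption \ref{asu:H} is equivalent, given the first, to $mH(\en)\to1/(4\sigma^2)$. The letter $C$ without an argument denotes constants that do not depend on $n$. The implication (ii)$\Rightarrow$(iii) of Theorem \ref{thm:main} is immediate.

\subsection{Proof that (iii) Implies (i)}
Fix $l>0$, and let $\rho_n$ be the affinity of the two hypotheses on $\F^n_1$. By (iii),
\[
\rho_n=2E\sqrt{\pn(1)(\{0\})\,\pn(1)(\{l\})}\to e^{-l^2/(8\sigma^2)},
\]
the limit being the affinity of the normal laws with means $0,l$ and variance $\sigma^2$.

Fix $0<a<1$. Under both hypotheses, with probability tending to one, the number of arrivals in $[0,m]$ is at least $j_-:=\lfloor(1-a)m\rfloor$ and smaller than $j_+:=\lceil(1+a)m\rceil$. On this event the observations determine the first $j_-$ interarrival times and are determined by the first $j_+$. The affinity is monotone under measurable maps and uniformly continuous in total variation. Hence, with $H_n:=H(z_n(l))$,
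\[
(1-H_n/2)^{j_+}-o(1)\le\rho_n\le(1-H_n/2)^{j_-}+o(1).
\]
Letting $a\to0$ gives $mH(z_n(l))\to l^2/(4\sigma^2)$.

Put $\Psi_n(x):=2\sigma\sqrt{mH(\en x)}$. This function is even, Borel, and subadditive, and $\Psi_n(z_n(l)/\en)\to l$ for every $l>0$. The maps $l\mapsto z_n(l)/\en$ tend to the identity locally uniformly, together with their derivatives. It follows that for every $a>0$ the measure of $A_n:=\{x\in(0,a]:\Psi_n(x)\le2a\}$ tends to $a$. Once this measure exceeds $3a/4$, the sets $A_n$ and $A_n+x$ intersect for every $x\in[0,a/2]$, and so $\Psi_n\le4a$ on $[0,a/2]$. Since $|\Psi_n(x)-\Psi_n(x')|\le\Psi_n(x-x')$, we conclude that
\begin{equation}\label{eq:Psi}
\Psi_n(x)\to|x|\quad\text{locally uniformly.}
\end{equation}
In particular, $mH(\en)\to1/(4\sigma^2)$.

Write $\{j,j'\}=\{n,n+1\}$ with $\epsilon_{j'}\le\epsilon_j$. Then $\Psi_j(\epsilon_{j'}/\epsilon_j)=\sqrt{m_j/m_{j'}}\,\Psi_{j'}(1)\to1$, so (\ref{eq:Psi}) gives $\epsilon_{n+1}/\en\to1$. For small $z>0$ let $n$ be the largest index with $\en\ge z$. As $z\downarrow0$ we have $n\to\infty$ and $z/\en\to1$. Therefore
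\[
\frac{H(\lambda z)}{H(z)}=\frac{\Psi_n(\lambda z/\en)^2}{\Psi_n(z/\en)^2}\to\lambda^2 ,
\]
which proves (i). \qed

\subsection{Consequences of Assumption \ref{asu:H}}
From now on, except in Section \ref{sec:proofroot}, Assumption \ref{asu:H} is in force. Put $\omega(x):=x^{3/2}+x^2$.

\begin{lem}\label{lem:reg}
The variable $\log v$ has a density $g^2$, where $g\ge0$ is continuous. Thus $v$ has a continuous density $f$ on $(0,\infty)$, with $g(y)^2=e^yf(e^y)$. The sequence $m\en^2$ is bounded. For all large $n$ and all $z>0$,
\begin{equation}\label{eq:Hstar}
H(z)\le H^*(z):=\int_\R\sup_{|x|\le z}|g(y+x)-g(y)|^2dy\le\frac Cm\,\omega(z/\en).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{eq:potter}), $H(z)\le Cz^{3/2}$ for small $z>0$. So the law of $\log v$ is the limit in total variation of its convolutions with uniform laws on $[0,z]$, and it has a density $g^2$. Consequently $H(z)=\|g(\cdot+z)-g\|_2^2$ is continuous. By Plancherel's theorem,
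\[
\int_{2^j\le|\xi|<2^{j+1}}|\hat g(\xi)|^2d\xi\le CH(2^{-j})\le C2^{-3j/2},\qquad j\ge0 .
\]
The Cauchy--Schwarz inequality gives $\hat g\in L^1$, so $g$ has a continuous version.

For $0<z\le1$ and $j=\lceil1/z\rceil$, subadditivity gives $j^2H(z)\ge H(jz)\ge\min_{[1,2]}H>0$. Hence $z^2\le CH(z)$, and $m\en^2$ is bounded.

We have $mH(z)\le C\omega(z/\en)$. For $z\le\en$ this is (\ref{eq:potter}), and for $z>\en$ it follows from $H(z)\le j^2H(z/j)$ with $j=\lceil z/\en\rceil$. Finally, by continuity and dyadic expansion,
\[
\sup_{0\le x\le z}|g(y+x)-g(y)|\le\sum_{j\ge0}\max_{0\le i<2^j}\big|g(y+(i+1)2^{-j}z)-g(y+i2^{-j}z)\big|,
\]
and similarly for negative $x$. Bounding each squared maximum by the sum of squares gives $\sqrt{H^*(z)}\le2\sum_{j\ge0}(2^jH(2^{-j}z))^{1/2}$. Since $\omega(2^{-j}x)\le2^{-3j/2}\omega(x)$, Eq.~(\ref{eq:Hstar}) follows.
\end{proof}

For $f(u)>0$, the likelihood ratio of one interarrival time $u$, for the rate $1+\en c$ against the rate $1$, is $(1+w_n(c,u))^2$, where
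\[
w_n(c,u):=\frac{g(\log u+z_n(c))}{g(\log u)}-1 .
\]

\begin{lem}\label{lem:score}
For every $c\in\R$ and $\lambda>0$, the variables $w_n(c):=w_n(c,v)$ satisfy
\begin{gather*}
mE[w_n(c)]\to-\frac{c^2}{8\sigma^2},\qquad mE[w_n(c)^2]\to\frac{c^2}{4\sigma^2},\\
mE[(w_n(c)-cw_n(1))^2]\to0,\qquad mE[w_n(c)^2\,\I_{\{|w_n(c)|>\lambda\}}]\to0 .
\end{gather*}
\end{lem}
\begin{proof}
Let $D_n(c):=\sqrt m\,(g(\cdot+z_n(c))-g)$. By regular variation,
\[
\|D_n(c)-D_n(c')\|_2^2=mH(z_n(c)-z_n(c'))\to\frac{(c-c')^2}{4\sigma^2}.
\]
Since $D_n(0)=0$, polarization gives $\langle D_n(c),D_n(c')\rangle\to cc'/(4\sigma^2)$. Thus $\|D_n(c)-cD_n(1)\|_2\to0$, which implies the third limit.

Put $B=2/\lambda$. We have $D_n(\pm Bc)\ge-\sqrt m\,g$, and $D_n(\pm Bc)=\pm BD_n(c)+o(1)$ in $L^2$. Therefore $\|(B|D_n(c)|-\sqrt m\,g)^+\|_2\to0$. On the set $\{|D_n(c)|>\lambda\sqrt m\,g\}$ this positive part is at least $|D_n(c)|/\lambda$, so the integral of $D_n(c)^2$ over the set tends to zero. This proves the fourth limit. It also shows that $\int_{\{g=0\}}D_n(c)^2\to0$, which gives the second. The first follows from $E[w_n(c)]=-H(z_n(c))/2$.
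\end{proof}

\subsection{Probability Space}\label{sec:space}
Put $\zeta_i:=2\sigma^2(w_n(1,u_i)-E[w_n(1)])$ and $Y^n(t):=\sum_{i\le mt}\zeta_i$. By Lemma \ref{lem:score} and the invariance principle under the Lindeberg condition, $Y^n$ converges in distribution to $\sigma$ times a standard Brownian motion.

By the extended Skorokhod coupling (Kallenberg (2002, Corollary 6.12) \cite{Kall}), there is a probability space with a measure $Q$ that carries a copy of the sequence $(u_i)$ for each $n$, and a process $Y$, such that $Y/\sigma$ is a standard Brownian motion and
\begin{equation}\label{eq:couple}
Y^n\to Y\quad\text{u.o.c.\ in $Q$-probability.}
\end{equation}
We suppress the dependence of $u_i$ on $n$. Since $\zeta_1\to0$ in probability, we may couple only $(u_i)_{i\ge2}$ and take $u_1$ independent of $Y$.

Under $Q$, the $n$-th system has rate $1$ and arrival times $s_i=u_1+\dots+u_i$. The processes $\vn,\sn,\pn$ are evaluated on these arrivals, and $\vs,\ssig,\ps$ are evaluated on $Y$. The law of large numbers gives
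\begin{equation}\label{eq:lln}
N(mt)/m\to t\quad\text{u.o.c.\ in $Q$-probability.}
\end{equation}
Let $\mathcal U:=\sum_{j\ge0}F^{*j}$ be the renewal measure. We use the standard bounds $\mathcal U([s,s+x])\le\mathcal U([0,x])\le C(1+x)$.

\subsection{The Likelihood Ratios at a Fixed Horizon}
Fix $T>0$. Let $\eta\ge-1$ be a square integrable function with bounded support, and let $P_\eta$ be the law of the whole arrival sequence under the rate $1+\eta$. After an arrival at time $s$, the next interarrival time has the density
\[
q_s(x)=f\big(x(1+\bar\eta_s(x))\big)(1+\eta(s+x)),\qquad\bar\eta_s(x):=\frac1x\int_s^{s+x}\eta .
\]
The absolutely continuous part of $P_\eta$ with respect to $P_0$ has the density $\prod_{i\ge1}R_i$, where $R_i:=q_{s_{i-1}}(u_i)/f(u_i)$. Only finitely many factors differ from $1$.

For $h\in L^2[0,T]$, extended by zero, let $Z^n(h)$ be this product for $\eta(s)=\en h(s/m)$, and let
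\[
Z(h):=\exp\Big\{\frac1{\sigma^2}\int_0^Th\,dY-\frac1{2\sigma^2}\int_0^Th^2ds\Big\}.
\]

\begin{prop}\label{prop:Z}
If $h^n\to h$ in $L^2[0,T]$ and $1+\en h^n\ge0$, then $Z^n(h^n)\to Z(h)$ in $L^1(Q)$.
\end{prop}
We first treat step functions, and then prove the estimate that extends the result to all of $L^2$.

\begin{lem}\label{lem:step}
If $\kappa=\sum_{a=1}^Jc_a\I_{(t_{a-1},t_a]}$, with $0=t_0<\dots<t_J=T$, then $Z^n(\kappa)\to Z(\kappa)$ in $L^1(Q)$.
\end{lem}
\begin{proof}
Fix $c$ and write $w_i=w_n(c,u_i)$. By Lemma \ref{lem:score}, Kolmogorov's inequality, and (\ref{eq:couple}), the following limits hold u.o.c.\ in probability:
\[
\sum_{i\le mt}2w_i\to\frac{cY(t)}{\sigma^2}-\frac{c^2t}{4\sigma^2},\qquad\sum_{i\le mt}w_i^2\to\frac{c^2t}{4\sigma^2},\qquad\max_{i\le mt}|w_i|\to0 .
\]
Since $2\log(1+w)=2w-w^2+o(w^2)$, it follows that
\begin{equation}\label{eq:lan}
\prod_{i\le mt}(1+w_n(c,u_i))^2\to\ssig(c,t)\quad\text{u.o.c.\ in probability.}
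\end{equation}

Let $i_a:=N(mt_a)+1$. For $i_{a-1}<i<i_a$ one has $R_i=(1+w_n(c_a,u_i))^2$, and for $i>i_J$ one has $R_i=1$. It remains to consider the factors $R_{i_a}$. For every $i$,
\[
|R_i-1|\le e_n(u_i),\qquad e_n(u):=\sup_{|b|,|b'|\le\en\|\kappa\|_\infty}\Big|\frac{(1+b)f((1+b')u)}{f(u)}-1\Big| .
\]
By the continuity of $f$, $e_n(u)\to0$ whenever $f(u)>0$. The law of $u_{N(s)+1}$ is $\mathcal U((s-x,s])F(dx)$. For every $s$ it is dominated by the finite measure $C(1+x)F(dx)$. Hence $R_{i_a}\to1$ in probability.

Together with (\ref{eq:lln}) and (\ref{eq:lan}), this gives $Z^n(\kappa)\to Z(\kappa)$ in probability. Since $E_Q[Z^n(\kappa)]\le1=E_Q[Z(\kappa)]$, Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\begin{lem}\label{lem:perturb}
For every $\lambda>0$ there is $b>0$ with the following property. Suppose that the functions $\eta_n\ge-1$ vanish outside $[0,2mT]$, that $\int_0^x\eta_n^2\to0$ for every fixed $x$, and that $\int_0^\infty\eta_n^2\le b^2m\en^2$ for large $n$. Then $\limsup_n\|P_{\eta_n}-P_0\|\le\lambda$.
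\end{lem}
\begin{proof}
Write $\eta=\eta_n$ and $d_n(s):=\int_0^\infty(\sqrt{q_s}-\sqrt f)^2dx\le2$. This function vanishes for $s\ge2mT$.

\textbf{Part I: One interarrival time.} Let $M(s):=\sup_{x>0}x^{-1}\int_s^{s+x}|\eta|$. By the Hardy--Littlewood inequality, $\|M\|_2\le C\|\eta\|_2$. Let $g^*(y):=\sup_{|x|\le1}g(y+x)$, which is in $L^2$ by (\ref{eq:Hstar}).

Suppose that $M(s)\le1/2$. With $x=e^y$ one has $\sqrt{xq_s(x)}=g(y+\beta)\sqrt\chi$, where
\[
\beta:=\log(1+\bar\eta_s(x)),\qquad\chi:=\frac{1+\eta(s+x)}{1+\bar\eta_s(x)} .
\]
Here $|\beta|\le2M(s)\le1$ and $|\sqrt\chi-1|\le|\chi-1|\le2|\eta(s+x)|+2M(s)$. Since
\[
|g(y+\beta)\sqrt\chi-g(y)|\le|g(y+\beta)-g(y)|+g^*(y)|\sqrt\chi-1|,
\]
we obtain
\[
d_n(s)\le2H^*(2M(s))+16\int_\R g^*(y)^2\big(\eta(s+e^y)^2+M(s)^2\big)dy .
\]
If $M(s)>1/2$, then $d_n(s)\le8M(s)^2$.

Integrate over $s\in[0,2mT]$. By (\ref{eq:Hstar}), Fubini's theorem, H\"older's inequality, and the boundedness of $m\en^2$, for large $n$,
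\begin{equation}\label{eq:intd}
\int_0^\infty d_n(s)\,ds\le\frac Cm\int_0^{2mT}\omega\Big(\frac{2M(s)}{\en}\Big)ds+C\|\eta\|_2^2\le C\omega(b),
\end{equation}
where $C$ does not depend on $b$ or on $\eta$.

Next, $\bar\eta_0(x)\to0$ for every $x>0$, and $\eta\to0$ locally in measure. Hence $q_0\to f$ locally in measure, and Scheff\'e's lemma gives $d_n(0)\to0$.

\textbf{Part II: Summation over the arrivals.} We use the decomposition of Stone (1966) \cite{Stone}, which is elementary here. Write $f=f_1+f_2$, where $f_1=(f\wedge1)\I_{[0,x_0]}$ and $x_0$ is so large that $\int f_1>0$. The measure $\mathcal U_2:=\sum_{j\ge0}f_2^{*j}$ is finite, and iterating the renewal equation gives $\mathcal U=\mathcal U_2+\mathcal U_2*f_1*\mathcal U$. The function $f_1*\mathcal U$ is bounded. Thus, apart from its unit atom at $0$, $\mathcal U$ has a density bounded by $C+u_*$ for some $u_*\in L^1$. For every $B>0$,
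\[
\Delta_n:=E_Q\sum_{i\ge0}d_n(s_i)=\int d_n\,d\mathcal U\le d_n(0)+(C+B)\int_0^\infty d_n\,ds+2\int(u_*-B)^+ds .
\]
By Part I, we can make $\limsup_n\Delta_n$ as small as we wish by choosing first $B$ large and then $b$ small.

\textbf{Part III: Total variation.} We prove a version of the bound of Kabanov, Liptser, and Shiryaev (1986) \cite{KLS}. Let $\xi_i:=\sqrt{R_i}-1$. Given $u_1,\dots,u_{i-1}$, the mean of $\xi_i$ is $-d_n(s_{i-1})/2$ and its second moment is at most $d_n(s_{i-1})$. Therefore
\[
E_Q\sum_i\xi_i^2\le\Delta_n,\qquad E_Q\Big|\sum_i\xi_i\Big|\le\sqrt{\Delta_n}+\frac{\Delta_n}2,\qquad Q\big(\min_i\xi_i<-\tfrac12\big)\le4\Delta_n .
\]
If $\min_i\xi_i\ge-1/2$, then $\log(1+\xi_i)\ge\xi_i-\xi_i^2$ for all $i$, and so
\[
1-\prod_iR_i\le-\sum_i\log R_i\le2\Big|\sum_i\xi_i\Big|+2\sum_i\xi_i^2 .
\]
Consequently $\|P_\eta-P_0\|=2E_Q[(1-\prod_iR_i)^+]\le4\sqrt{\Delta_n}+14\Delta_n$. The lemma now follows from Part II.
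\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Fix $\lambda>0$, and let $b$ be given by Lemma \ref{lem:perturb}. The map $Z:L^2[0,T]\to L^1(Q)$ is continuous, by Scheff\'e's lemma. Choose a step function $\kappa$ with $\|h-\kappa\|_2<b$ and $E_Q|Z(h)-Z(\kappa)|\le\lambda$.

For large $n$, the clock $\Lambda(s):=\int_0^s(1+\en\kappa(x/m))dx$ is a bijection of $[0,\infty)$. Apply $\Lambda$ to all arrival times. This carries the law with signal $\kappa$ to $P_0$, and the law with signal $h^n$ to $P_{\eta_n}$, where
\[
\eta_n(\Lambda(s))=\frac{\en(h^n-\kappa)(s/m)}{1+\en\kappa(s/m)}\ge-1 .
\]
For large $n$, $\eta_n$ vanishes outside $[0,2mT]$, and
\begin{gather*}
\int_0^\infty\eta_n^2=(1+o(1))\,m\en^2\|h^n-\kappa\|_2^2\le b^2m\en^2,\\
\int_0^x\eta_n^2\le2m\en^2\int_0^{2x/m}(h^n-\kappa)^2\to0 .
\end{gather*}
Lemma \ref{lem:perturb} therefore gives
\[
\limsup_nE_Q|Z^n(h^n)-Z^n(\kappa)|\le\limsup_n\|P_{\eta_n}-P_0\|\le\lambda .
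\]
By Lemma \ref{lem:step}, $\limsup_nE_Q|Z^n(h^n)-Z(h)|\le2\lambda$, and $\lambda$ is arbitrary.
\end{proof}

\subsection{Convergence of the Filtrations}
All martingales below are taken in their right-continuous versions.

\begin{lem}\label{lem:filtr}
Let $\Xi^n\to\Xi$ in $L^1(Q)$, where the variables take values in a separable Banach space and $\Xi$ is $\F^Y_T$-measurable. Then
\[
\sup_{t\le T}\big\|E_Q[\Xi^n\mid\F^n_t]-E_Q[\Xi\mid\F^Y_t]\big\|\to0\quad\text{in $Q$-probability.}
\]
\end{lem}
\begin{proof}
By Doob's inequality, the validity of the conclusion depends only on $\Xi$ and not on the approximating sequence. For the same reason, the variables $\Xi$ for which it holds form a closed linear subspace of $L^1$. The variables $\exp(\mathrm i\int_0^T\kappa\,dY)$, with $\kappa$ a step function as in Lemma \ref{lem:step}, span a dense subspace of the complex space $L^1(\F^Y_T)$. It therefore suffices to treat one such scalar variable $\Xi$.

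Put $\kappa_j:=\kappa(j/m)$ and $\Xi^n:=\exp(\mathrm i\sum_j\kappa_j\zeta_j)$. By (\ref{eq:couple}), $\Xi^n\to\Xi$ in $L^1$. Let $\nu:=N(mt)$. The variables $u_1,\dots,u_\nu$ are known at time $t$, while $u_{\nu+2},u_{\nu+3},\dots$ are i.i.d.\ and independent of $\F^n_t$ and $u_{\nu+1}$. Hence
\[
E_Q[\Xi^n\mid\F^n_t]=e^{\mathrm i\sum_{j\le\nu}\kappa_j\zeta_j}\cdot E_Q\big[e^{\mathrm i\kappa_{\nu+1}\zeta_{\nu+1}}\mid\F^n_t\big]\cdot\prod_{j>\nu+1}E_Q\big[e^{\mathrm i\kappa_j\zeta_j}\big].
\]
We find the limits of the three factors, in probability and uniformly in $t\le T$. By (\ref{eq:couple}) and (\ref{eq:lln}), the first tends to $\exp(\mathrm i\int_0^t\kappa\,dY)$. The second differs from $1$ by at most
\[
E_Q\big[\,2\wedge(\|\kappa\|_\infty\max_{j\le mT}|\zeta_j|)\ \big|\ \F^n_t\,\big],
\]
which tends to zero by the Lindeberg condition and Doob's inequality. By Lemma \ref{lem:score}, $m(E_Q[e^{\mathrm ic\zeta_1}]-1)\to-\sigma^2c^2/2$ for every $c$, so the third tends to $\exp(-\frac{\sigma^2}2\int_t^T\kappa^2ds)$. The product of the three limits is $E_Q[\Xi\mid\F^Y_t]$.
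\end{proof}

\subsection{Proof that (i) Implies (ii)}
Restrict the signals to $[0,T]$; this does not affect the observations up to time $T$. Put $Z^n_l:=Z^n(h^n_l)$ and $Z_l:=Z(h_l)$, and let $\bar Z^n$ and $\bar Z$ be their integrals with respect to $\pi$. By Proposition \ref{prop:Z} and bounded convergence, $Z^n_\cdot\to Z_\cdot$ in $L^1(Q)$ as $L^1(\pi)$-valued variables. In particular, $\bar Z^n\to\bar Z$ in $L^1(Q)$ and $E_Q[\bar Z^n]\to1$. By Lemma \ref{lem:filtr},
\[
\sup_{t\le T}\big\|E_Q[Z^n_\cdot\mid\F^n_t]-\vs(\cdot,t)\big\|_{L^1(\pi)}\to0\quad\text{in $Q$-probability.}
\]

The variable $\vn(l,t)$ is the density, on $\F^n_t$, of the absolutely continuous part of the law under $l$ with respect to the law under the rate $1$. It is therefore a $Q$-supermartingale in $t$, and it dominates $E_Q[Z^n_l\mid\F^n_t]$. It follows that
\[
\big\|\vn(\cdot,t)-E_Q[Z^n_\cdot\mid\F^n_t]\big\|_{L^1(\pi)},\qquad t\le T,
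\]
is a nonnegative right-continuous supermartingale. Its initial value is $1-E_Q[\bar Z^n]\to0$, so its supremum tends to zero in probability. Thus
\begin{equation}\label{eq:phiQ}
\sup_{t\le T}\|\vn(\cdot,t)-\vs(\cdot,t)\|_{L^1(\pi)}\to0\quad\text{in $Q$-probability.}
\end{equation}
The denominator in (\ref{eq:bayes}) has a positive minimum on $[0,T]$. Normalizing gives
\begin{equation}\label{eq:piQ}
\sup_{t\le T}\|\pn(t)-\ps(t)\|\to0\quad\text{in $Q$-probability.}
\end{equation}

We now return to the true law. For every bounded measurable function $\Phi$ of the parameter and of the observations up to time $T$,
\begin{equation}\label{eq:transfer}
\Big|E[\Phi(\theta,L^n)]-\int_SE_Q[Z^n_l\,\Phi(l,L^n)]\,\pi(dl)\Big|\le\|\Phi\|_\infty\big(1-E_Q[\bar Z^n]\big)\to0 .
\end{equation}
If $\Phi$ is a bounded continuous function of the parameter and of the posterior path on $[0,T]$, then (\ref{eq:piQ}) and (\ref{eq:transfer}) give
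\[
E[\Phi(\theta,\pn)]\to\int_SE_Q[Z_l\,\Phi(l,\ps)]\,\pi(dl)=E[\Phi(\theta,\ps)].
\]
Since $T$ is arbitrary, (ii) follows. \qed

\subsection{Proof of the Last Assertion of Theorem \ref{thm:main}}
By (\ref{eq:transfer}), it suffices to prove that
\begin{equation}\label{eq:psiQ}
\sup_{|c|\le A,\ t\le T}|\sn(c,t)-\ssig(c,t)|\to0\quad\text{in $Q$-probability.}
\end{equation}
For a single $c$ this is (\ref{eq:phiQ}) with a one-point prior. It remains to prove asymptotic equicontinuity in $c$.

Let $j_n:=\lceil m(T+1)\rceil$ and $T_n:=T\wedge(s_{j_n}/m)$, so that $Q(T_n=T)\to1$. Let $\tau\le T_n$ be a stopping time and $c,c'\in[-A,A]$. The variables $\sn(c,\tau)$ and $\sn(c',\tau)$ are the densities of the absolutely continuous parts of the two corresponding laws on $\F^n_\tau$. This sigma-algebra is contained in the one generated by the first $j_n$ interarrival times. Hence, by (\ref{eq:Hstar}),
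\[
E_Q\Big[\big(\sqrt{\sn(c,\tau)}-\sqrt{\sn(c',\tau)}\big)^2\Big]\le j_nH(z_n(c)-z_n(c'))\le C|c-c'|^{3/2}.
\]
Taking $\tau$ to be a first passage time gives
\[
Q\Big(\sup_{t\le T_n}\big|\sqrt{\sn(c,t)}-\sqrt{\sn(c',t)}\big|>\lambda\Big)\le C\lambda^{-2}|c-c'|^{3/2}.
\]
Apply this with $\lambda=2^{-j/8}$ to all neighboring points of the grid $A2^{-j}\mathbb Z\cap[-A,A]$. The probability that some increment at level $j$ exceeds $2^{-j/8}$ is at most $C2^{-j/4}$.

The function $\sn(\cdot,t)$ is continuous, by Lemma \ref{lem:reg}. Thus, outside an event of probability at most $C2^{-j/4}$, for all $c$ and all $t\le T_n$, the value $\sqrt{\sn(c,t)}$ is within $C2^{-j/8}$ of its value at a neighboring grid point of level $j$. Since $\ssig$ is jointly continuous, (\ref{eq:psiQ}) follows. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:delay}}
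Start an ordinary system at time $-t^n_v$. Its signals are the $h^n_l$, shifted by $t^n_v/n$ and preceded by the constants $b^n_l$. They satisfy Assumption \ref{asu:rates} with the same limits, because translation is continuous in $L^2$. Under each hypothesis, the delayed system is this system conditioned on the event $A_n$ that there is no arrival up to the original time $0$.

Since $F$ is uniformly continuous, the probability of $A_n$ under $l$ is $\bar F(\alpha t^n_v)+o(1)$, uniformly in $l$. The same holds for the constant signals in $[-A,A]$. These probabilities are bounded away from zero. Conditioning therefore multiplies all likelihood ratios by factors that tend to $1$ uniformly.

It also replaces $Q$ by $Q_n:=Q(\cdot\mid u_1>\alpha_nt^n_v)$. The densities $dQ_n/dQ$ are bounded, so Proposition \ref{prop:Z} and Eqs.~(\ref{eq:phiQ}) and (\ref{eq:psiQ}) remain true under $Q_n$. The law of $Y$ is unchanged, since $u_1$ is independent of $Y$. The time shift $t^n_v/n\to0$ does not affect convergence to continuous limits. The normalization and the change of measure (\ref{eq:transfer}) now apply as before. \qed

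\subsection{Proof of Theorem \ref{thm:root}(b)}\label{sec:proofroot}
Here $m\en=\sqrt n$. Fix $t,\lambda,B>0$. By (\ref{eq:I}) and smoothing, there is a $\mathcal C^2$ function $\chi$, with compact support in $(0,x_0]$ for some $x_0$, such that
\[
E[v\chi'(v)]=1,\qquad E[\chi(v)^2]\le1/B .
\]
Let $v_i=s_i-s_{i-1}$ be the observed interarrival times, and let $\nu(x)$ be the number of arrivals in $[0,mx]$. Consider the observable process
\[
\hat Y^n(x):=-n^{-1/2}\sum_{i\le\nu(x)}\big(\chi(v_i)-E[\chi(v)]\big),\qquad x\le t .
\]

Condition on $\theta=l$, where $h^n_l\to h_l$ in $L^2[0,t]$, and set the signal to zero after $t$. Put $\eta(s):=\en h^n_l(s/m)$. Then $\int\eta^2\le C$ and $\int|\eta|=O(\sqrt n)$. The i.i.d.\ variables $u_i$ satisfy $u_i=v_i+e_i$, where $e_i:=\int_{s_{i-1}}^{s_i}\eta$. Hence, in probability, $\nu(x)/m\to x$ uniformly on $[0,t]$ and $\max_{i\le\nu(t)+1}v_i/m\to0$.

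By Taylor's formula,
\[
|\chi(v_i)-\chi(u_i)+\chi'(u_i)e_i|\le Ce_i^2\,\I_{\{u_i\wedge v_i\le x_0\}},\qquad\text{and}\qquad e_i^2\le v_i\int_{s_{i-1}}^{s_i}\eta^2 .
\]
If $u_i\le x_0$, then $v_i\le x_0+C\sqrt{v_i}$, so $v_i\le C$. The sum of the Taylor errors is therefore bounded. With $a_n(y):=\chi'(u_{\nu(y)+1})$, we obtain
\[
\hat Y^n(x)=-n^{-1/2}\sum_{i\le\nu(x)}\big(\chi(u_i)-E[\chi(v)]\big)+\int_0^{s_{\nu(x)}/m}h^n_l(y)a_n(y)\,dy+O(n^{-1/2}).
\]

The functions $a_n$ are uniformly bounded. Since $\sum_i|e_i|=O(\sqrt n)$, the law of large numbers gives
\[
\int_0^xa_n(y)\,dy=\frac1m\sum_{i\le\nu(x)}\chi'(u_i)u_i+o(1)\to x,
\]
uniformly in $x\le t$ and in probability. Approximating $h_l$ in $L^1$ by step functions shows that the integral term in $\hat Y^n(x)$ tends to $\int_0^xh_l$ in the same sense. Kolmogorov's inequality, applied to the first $\lfloor2mt\rfloor$ terms of the centered sum, now yields
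\[
\limsup_nP\Big(\sup_{x\le t}\Big|\hat Y^n(x)-\int_0^xh_l\Big|>\frac\lambda2\ \Big|\ \theta=l\Big)\le\frac{32\alpha t}{B\lambda^2}.
\]
By Fatou's lemma, the same bound holds after integration with respect to $\pi$.

Let $\theta'$ be drawn from $\pn(t)$, conditionally independently of $\theta$ given $\F^n_t$. The pairs $(\theta,\hat Y^n)$ and $(\theta',\hat Y^n)$ have the same law. By the triangle inequality, the expectation of the posterior probability in Theorem \ref{thm:root}(b) has upper limit at most $64\alpha t/(B\lambda^2)$. Let $B\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:stop}}
Replacing $\tau$ by $\tau\wedge T$ changes the costs by at most a constant times $e^{-rT}$, uniformly for large $n$. We may therefore fix $T$ and consider only stopping times $\tau\le T$. By (\ref{eq:transfer}), uniformly over such stopping times,
\[
E[C^n(\tau)]=E_Q[\bar Z^nC^n(\tau)]+o(1),
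\]
and in the limit problem $E[C(\tau)]=E_Q[\bar ZC(\tau)]$.

The processes $C^n$ are uniformly bounded for large $n$. The path $\{(t,\ps(t)):t\le T\}$ is compact, so (\ref{eq:piQ}) and Assumption \ref{asu:cost} give $\sup_{t\le T}|C^n(t)-C(t)|\to0$ in $Q$-probability. Round every stopping time up to the grid $t_j=jT/J$, $0\le j\le J$. For the limit problem, and in the upper limit over $n$, this changes the expected cost by at most
\[
E_Q\Big[\bar Z\sup_{s,t\le T,\ |t-s|\le T/J}|C(t)-C(s)|\Big].
\]
This bound tends to zero as $J\to\infty$. It thus suffices to prove convergence of the values for a fixed grid.

On the grid, the value of the $n$-th problem under $Q$ is $E_Q[V^n_0]$, where
\begin{gather*}
G^n_j:=E_Q[\bar Z^n\mid\F^n_{t_j}]\,C^n(t_j),\\
V^n_J:=G^n_J,\qquad V^n_j:=G^n_j\wedge E_Q[V^n_{j+1}\mid\F^n_{t_j}].
\end{gather*}
Define $G_j$ and $V_j$ in the same way for the limit problem. Conditional expectations of an $L^1$-convergent sequence are uniformly integrable, so at a fixed time the convergence in Lemma \ref{lem:filtr} holds in $L^1(Q)$. Hence $G^n_j\to G_j$ in $L^1(Q)$ for every $j$. Backward induction, using Lemma \ref{lem:filtr} at each step, gives $V^n_j\to V_j$ in $L^1(Q)$. In particular $E_Q[V^n_0]\to E_Q[V_0]$. \qed

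\end{document}
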